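# Dimensions and minimality of strange attractors in typical non-smooth saddle-node bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann, Gröger and Jäger determined the dimensions of the strange non-chaotic attractor, and proved minimality, for a set of non-smooth saddle-node bifurcations with non-empty $C^2$-interior. We prove their conclusions on an open and dense subset of all non-smooth saddle-node bifurcations, under the same Diophantine condition. For almost every frequency vector in dimension $d\ge3$, this set is dense among all saddle-node bifurcations. A $C^\infty$ example shows that "open and dense" cannot be replaced by "all".

## 1. Introduction

### Setting

Let $\omega\in\mathbb T^d$ be totally irrational, and let $|\cdot|$ denote the distance to $0$ in $\mathbb T^d$. As in [FGJ], we assume that for some $c,\eta>0$
$$|j\omega|\ge c|j|^{-\eta}\qquad(j\in\mathbb Z\setminus\{0\}).\tag{DC}$$

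Let $\Gamma=\mathbb T^d\times[0,1]$. Let $\mathcal F$ be the set of $C^2$ functions $(\theta,x)\mapsto f_\theta(x)$ on $\Gamma$ with
$$f_\theta'>0,\qquad f_\theta''<0,\qquad f_\theta(0)\le0,\qquad f_\theta(1)\le1 .$$
We identify $f$ with the skew product $(\theta,x)\mapsto(\theta+\omega,f_\theta(x))$. An *invariant graph* is a measurable $\phi:\mathbb T^d\to[0,1]$ with $f_\theta(\phi(\theta))=\phi(\theta+\omega)$ for all $\theta$.

Let $\Lambda=\Lambda(f)$ be the maximal invariant subset of $\Gamma$. If it is non-empty, its fibres are intervals $[\phi^-(\theta),\phi^+(\theta)]$. Here $\phi^-$ is a lower and $\phi^+$ an upper semicontinuous invariant graph. We write $\Phi^\pm\subset\Gamma$ for their point sets, $\mu^\pm$ for the lifts of Lebesgue measure to $\Phi^\pm$, and $g=\phi^+-\phi^-$. We call $f$ *critical* if $\Lambda\ne\emptyset$ and $\inf g=0$. We call it *non-smooth* if in addition $g>0$ almost everywhere.

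Let $\mathcal S_\omega$ be the set of $C^2$ families $(f_\beta)_{\beta\in[0,1]}$ in $\mathcal F$ such that $\partial_\beta f_\beta<0$, the map $f_0$ has two continuous invariant graphs, and $f_1$ has no invariant graph. We use the following known result ([AJ, Theorems 2.1 and 6.1], [K]; see also [FGJ, Theorem 1.1]).

**Saddle-node theorem.** *Each family in $\mathcal S_\omega$ has a unique parameter $\beta_c\in(0,1)$ at which $f_{\beta_c}$ is critical. There are two disjoint continuous invariant graphs for $\beta<\beta_c$, and $\Lambda(f_\beta)=\emptyset$ for $\beta>\beta_c$. If $f_{\beta_c}$ is non-smooth, then $\phi^\pm$ are its only invariant graphs up to null sets, neither is continuous, and $\int\log f'\,d\mu^+<0<\int\log f'\,d\mu^-$.*

Let $\mathcal N_\omega\subset\mathcal S_\omega$ be the set of families for which $f_{\beta_c}$ is non-smooth. For these, $\phi^+$ is a strange non-chaotic attractor.

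### Previous results

The main theorem of Fuhrmann, Gröger and Jäger [FGJ] gives a subset of $\mathcal N_\omega$ with non-empty $C^2$-interior on which $f_{\beta_c}$ has the following properties.

1. $\dim_H\Phi^\pm=d$ and $\dim_B\Phi^\pm=d+1$.
2. The measures $\mu^\pm$ are $d$-rectifiable and exact dimensional, with pointwise and information dimension $d$.
3. $\Lambda$ is minimal, and $\Lambda=\overline{\Phi^+}=\overline{\Phi^-}$.
4. Each of $\phi^\pm$ is the only semicontinuous invariant graph in its almost-everywhere class.

Their set comes from Fuhrmann's construction [F1], which requires very strong expansion and contraction. The dimensions were conjectured in [DGO] for $d=1$. Property 3 was considered by Herman [H], and Bjerklöv [B] proved it for a class of Schrödinger cocycles at large coupling. Non-invertible pinched systems are treated in [J, GJ].

Later work extends the results to flows [F3] and proves rectifiability for forced circle maps [FW], again on particular open sets. To my knowledge, properties 1, 3 and 4 were known only in such perturbative regimes. Nor was it known that the interior of $\mathcal N_\omega$ is dense in $\mathcal N_\omega$.

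### New results

**Theorem A.** *Assume (DC). There is a $C^2$-open set of families $\mathcal U_\omega\subset\mathcal N_\omega$, dense in $\mathcal N_\omega$, on which properties 1–4 hold. On $\mathcal U_\omega$ the packing dimension of $\Phi^\pm$ is also $d+1$. Every $C^\infty$ family in $\mathcal N_\omega$ is a $C^\infty$-limit of families in $\mathcal U_\omega$.*

For the next result, consider the linear Diophantine condition
$$\operatorname{dist}(k\cdot\omega,\mathbb Z)\ge c|k|^{-\tau}\quad(k\in\mathbb Z^d\setminus\{0\})\quad\text{for some }c,\tau>0.\tag{LDC}$$

**Theorem B.** *Assume (DC). If $\eta<1/2$, or if (LDC) fails, then $\mathcal U_\omega$ is $C^2$-dense in all of $\mathcal S_\omega$.*

By the Borel–Cantelli lemma, almost every $\omega$ satisfies (DC) for every $\eta>1/d$. So for $d\ge3$ and almost every $\omega$, an open and dense set of saddle-node bifurcations is non-smooth and satisfies 1–4.

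**Theorem C.** *For every $\omega$ satisfying (DC), there is a $C^\infty$ family in $\mathcal N_\omega$ for which properties 3 and 4 fail.*

In particular $\mathcal N_\omega\neq\emptyset$, so $\mathcal U_\omega\ne\emptyset$. Property 2 holds on all of $\mathcal N_\omega$ by a soft argument (§4; compare [S]). I do not know whether property 1 does.

The proofs use subsolutions, which by concavity give contraction estimates without any large parameter. Several ideas are borrowed. The induction over shrinking critical regions with a quadratic tangency follows the pattern of [Y, B, F1]. The decomposition into Lipschitz graphs and the touching-ball argument come from [GJ, FGJ]. Lemma 2 is a quantitative form of Keller's concavity argument [K]. Theorem C is a smooth, invertible counterpart of Jäger's examples with isolated points [J], and its successive flattening of a tangency is in the spirit of [WY].

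## 2. Subsolutions

Write $\theta_j=\theta+j\omega$ and $f^n_\theta=f_{\theta_{n-1}}\circ\dots\circ f_\theta$. Fix $L\ge2$ such that the first and second derivatives of $f$ have norm less than $L$, and such that $f'>1/L$ and $f''<-1/L$. Unless stated otherwise, the constants $C,c>0$ depend only on $L$ and $\omega$.

A sequence $z_j\in[0,1]$, placed over the points $\theta_j$, has *margins*
$$m_j=f_{\theta_j}(z_j)-z_{j+1}\le 1.$$
It is a *subsolution* if all $m_j\ge0$. An arbitrary function $z:\mathbb T^d\to[0,1]$ has margin $m_z(\theta)=f_\theta(z(\theta))-z(\theta+\omega)$. It is a *strict subsolution* if $\inf m_z>0$.

Put $\phi_n^+(\theta)=f^n_{\theta_{-n}}(1)$ and $\phi_n^-(\theta)=(f^n_\theta)^{-1}(0)$. If $\Lambda\ne\emptyset$, these are $C^2$ functions converging monotonically to $\phi^\pm$. Monotonicity, concavity and compactness give the following facts.

* **(S1)** A forward orbit starting above a subsolution stays between it and $1$. A backward orbit starting below it is well defined and stays between $0$ and it.
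* **(S2)** If there is a bi-infinite subsolution, then $\Lambda\neq\emptyset$, $\phi^-(\theta_j)\le z_j\le\phi^+(\theta_j)$ and $g(\theta_{j+1})\ge m_j$. In particular, $f\le\tilde f$ implies $\Lambda(f)\subset\Lambda(\tilde f)$.
* **(S3)** The function $(\phi^-+\phi^+)/2$ has margin at least $g^2/(8L)$. Hence a map with $\Lambda\ne\emptyset$ is critical if and only if it has no strict subsolution.
* **(S4)** Having a strict subsolution and having $\Lambda=\emptyset$ are $C^0$-open conditions in $\mathcal F$. Hence, on a path from a map with $\Lambda\ne\emptyset$ to one with $\Lambda=\emptyset$, the last map with $\Lambda\neq\emptyset$ is critical.

**Lemma 1.** *Let $z_0,\dots,z_n$ have margins $m_j\ge\varepsilon>0$. Let $(x_j)$ be the orbit of $x_0\in[z_0,1]$. Put $a_j=f'_{\theta_j}(x_j)$, $D_{i,j}=a_i\cdots a_{j-1}$ and $F(\theta,x)=f^n_\theta(x)$.*

*(a) We have $\sum_{i=0}^jD_{i,j}\le C/\varepsilon$ for $j\le n$, and $D_{0,n}\le C\varepsilon^{-1}\exp(-\frac12\sum_j m_j)$.*

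*(b) Let $\psi$ satisfy $\psi(\theta)=x_0$ and have first and second derivatives at $\theta$ bounded by $M\ge1$. Then those of $F(\cdot,\psi(\cdot))$ at $\theta$ are bounded by $C\varepsilon^{-3}+Cn\varepsilon^{-1}M^2D_{0,n}$.*

*(c) Let $\|f\|_{C^\nu}\le K$, with $K\ge L$. The derivatives of $F$ of order at most $\nu$ at $(\theta,x_0)$ are bounded by $(K/\varepsilon)^{C_\nu}$. Those involving an $x$-differentiation are also bounded by $(nK/\varepsilon)^{C_\nu}D_{0,n}$.*

*The time-reversed statements hold for the inverse maps and $x_n\in[0,z_n]$.*

*Proof.* (a) Let $e_j=x_j-z_j\in[0,1]$. Concavity gives $e_{j+1}\ge a_je_j+m_j$. Hence $1\ge e_j\ge\varepsilon\sum_{i=1}^jD_{i,j}$, while $D_{0,j}\le LD_{1,j}$. Also $a_je_j\le(1-m_j)e_{j+1}$. Multiply these inequalities for $1\le j<n$ and use $e_1\ge\varepsilon$.

For backward orbits put $e_j=z_j-x_j$. Concavity gives $e_j\ge a_j^{-1}(e_{j+1}+m_j)\ge a_j^{-1}e^{m_j/2}e_{j+1}$, and the same argument applies.

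(b) Let $\partial$ denote differentiation in $\theta$ along the orbit of $\psi$. Then
$$|\partial x_{j+1}|\le a_j|\partial x_j|+C,\qquad |\partial^2x_{j+1}|\le a_j|\partial^2x_j|+C(1+|\partial x_j|^2).$$
By (a), $|\partial x_j|\le MD_{0,j}+C/\varepsilon$. Therefore
$$|\partial^2x_n|\le MD_{0,n}+C\sum_{j<n}D_{j+1,n}\,(\varepsilon^{-2}+M^2D_{0,j}^2).$$
Now use (a) and $D_{j+1,n}D_{0,j}^2\le CD_{0,n}/\varepsilon$.

(c) Each partial derivative $X_j$ of $f^j_\theta(x)$ satisfies $X_{j+1}=a_jX_j+R_j$. Here $R_j$ is a fixed polynomial in derivatives of $f$ and lower-order derivatives of $f_\theta^j(x)$. The first bound follows from (a) by induction on the order. The second follows by differentiating $\partial_xF=\exp\sum_j\log a_j$.

Parts (b) and (c) use only (a) and the chain rule, so they also hold for the inverse maps. ∎

Given a function $z$, we say that the segment $\theta_0,\dots,\theta_{n-1}$ is *$D$-contracting* if
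$$(f^n_\theta)'\le D\ \text{ on }[z(\theta),1]\qquad\text{and}\qquad((f^n_\theta)^{-1})'\le D\ \text{ on }[0,z(\theta_n)].$$

**Lemma 2.** *Suppose $\sigma=\inf g>0$, and let $z=(\phi^-+\phi^+)/2$. Then every segment is $D$-contracting with $D=12\sigma^{-1}\exp(-c\sum_{j<n}g(\theta_j))$.*

*Proof.* For an orbit $w_j$ strictly between the graphs, put $q_j=(\phi^+(\theta_j)-w_j)/(w_j-\phi^-(\theta_j))$. The slopes of the chords of $f_{\theta_j}$ over these two adjacent intervals differ by at least $g(\theta_j)/(2L)$. Thus $q_{j+1}\le(1-g(\theta_j)/(2L^2))\,q_j$.

Take $q_0=3$. By concavity, $(f^n_\theta)'$ on $[z(\theta),1]$ is at most the slope of the chord over $[w_0,z(\theta)]$. This slope is at most $4(\phi^+(\theta_n)-w_n)/\sigma\le4q_n/\sigma$.

For the inverse, which is convex, take $q_n=1/3$. The chord over $[z(\theta_n),w_n]$ has slope at most $4/(\sigma q_0)$. ∎

For $N\ge1$ define the *gap function*
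$$G(\theta)=f_\theta(\phi_N^+(\theta))-\phi_N^-(\theta+\omega)\le1.\tag{1}$$
If $\Lambda\ne\emptyset$, then $G(\theta)\ge g(\theta+\omega)\ge0$.

**Lemma 3 (gluing).** *Suppose that $m_z\ge\varepsilon>0$ outside a set $B$, and that $B\cap(B+j\omega)=\emptyset$ for $1\le j\le10N$. Suppose that segments of length $N$ avoiding $B$ are $D$-contracting. Let $12LD\le\gamma\le1$. Then there is a function $z'$ with the following properties.*

*(a) On $B+j\omega$ we have $z'\ge z$ if $-N<j\le0$, and $z'\le z$ if $1\le j\le N$. Elsewhere $z'=z$. In particular, $m_{z'}=m_z$ outside the tower $T=\bigcup_{|j|\le N}(B+j\omega)$.*

*(b) For $\theta\in B$ and $|j|\le N$,*
$$m_{z'}(\theta_j)\ge\varepsilon\max(G(\theta),\gamma)/(4L),$$
*except possibly when $j=0$ and $G(\theta)<\gamma$.*

*Proof.* By (S1), $G$ is defined on $B$. Fix $\theta\in B$ and put $s=\max(G(\theta),\gamma)/(4L)$. Let $v_{-N},\dots,v_0$ be the forward orbit of $z(\theta_{-N})$. Let $v_1,\dots,v_{N+1}$ be the orbit ending at $z(\theta_{N+1})$. Set
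$$z'(\theta_j)=(1-s)v_j+s\,z(\theta_j)\qquad(-N\le j\le N+1),$$
and set $z'=z$ at all remaining points. Then (a) follows from (S1).

For $j\ne0$, concavity gives a margin of at least $s\varepsilon$. For $j=0$, note that $v_0\ge\phi_N^+(\theta)-D$ and $v_1\le\phi_N^-(\theta_1)+D$. So if $G(\theta)\ge\gamma$, the margin is at least $G(\theta)-(L+1)(s+D)\ge G(\theta)/2$. ∎

## 3. An open condition that propagates to all scales

Given $\varepsilon_0$, put $\varepsilon_{k+1}=\exp(-(\log\varepsilon_k)^2)$. Every fixed positive power of $\varepsilon_{k+1}$ is negligible compared with every fixed power of $\varepsilon_k$, uniformly in $k$ as $\varepsilon_0\to0$. Fix a threshold $\varepsilon_*(L,\omega)$ such that the finitely many comparisons in this section hold whenever $\varepsilon_0<\varepsilon_*$.

A *barrier of level $k$* is a triple $(z,B,N)$, with $B$ compact and $2\le N\le1/\varepsilon_k$, such that:

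* **(B1)** $\inf_{\theta\notin B}m_z(\theta)>\varepsilon_k$.
* **(B2)** $B\cap(B+j\omega)=\emptyset$ for $1\le j\le10N$.
* **(B3)** For some $D<\varepsilon_{k+1}^{10}$, all segments of length in $[N/2,N]$ that avoid $B$ are $D$-contracting.

For a barrier $(z_k,B_k,N_k)$, write $G_k$ for the gap function (1) with $N=N_k$, and $T_k$ for the tower.

**Definition.** A map $f\in\mathcal F$ is *regular* if, for some admissible $L$ and some $\varepsilon_0<\varepsilon_*(L,\omega)$, it has a barrier $(z_0,B_0,N_0)$ of level $0$ and a closed ball $B_1\subset B_0$ of radius $\varepsilon_1^{1/3}$ such that the following hold.

* **(R1)** $\inf_{B_0\setminus B_1}G_0>\varepsilon_1^{3/4}$.
* **(R2)** Let $\theta\in B_1$. Let $\psi^\pm$ be functions whose first and second derivatives at $\theta$ are bounded by $\varepsilon_1^{-4}$, with $\psi^+(\theta)\in[z_0(\theta_{-N_0}),1]$ and $\psi^-(\theta)\in[0,z_0(\theta_{N_0+1})]$. Consider the Hessian at $\theta$, given by the chain rule, of
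$$\vartheta\mapsto f^{N_0+1}_{\vartheta-N_0\omega}(\psi^+(\vartheta))-(f^{N_0}_{\vartheta+\omega})^{-1}(\psi^-(\vartheta)).$$
The infimum of its least eigenvalue, over all such $\theta$ and $\psi^\pm$, exceeds $\varepsilon_0$.

The conditions on $f$ are strict uniform inequalities involving at most $N_0+1$ iterates and two derivatives. Hence **regularity is $C^2$-open in $\mathcal F$**.

**Proposition 4.** *Let $f$ be regular with $\Lambda\ne\emptyset$. Then there are barriers $(z_k,B_k,N_k)$ of all levels with the following properties.*

* *$N_{k+1}=\lceil\varepsilon_k^{-2}\rceil$.*
* *$B_{k+1}\subset B_k$ is non-empty and convex, with diameter at most $2\varepsilon_{k+1}^{1/3}$.*
* *$z_{k+1}$ is obtained from $z_k$ by Lemma 3 with $\gamma=\varepsilon_{k+1}^{3/4}$.*
* *For $k\ge1$ there is $p_k\in B_{k+1}$ with*
$$G_k(\theta)\ge\tfrac12\varepsilon_0|\theta-p_k|^2\qquad(\theta\in B_k).\tag{2}$$

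*Proof.* We alternate two steps.

*Step 1: the next barrier.* Suppose we have the barrier of level $k$ and a set $B_{k+1}$ as stated, with $G_k\ge\varepsilon_{k+1}^{3/4}$ on $B_k\setminus B_{k+1}$. For $k=0$ this is (R1).

Lemma 3 gives $z_{k+1}$. Its margin outside $B_{k+1}$ is at least $\varepsilon_k\varepsilon_{k+1}^{3/4}/(4L)>\varepsilon_{k+1}$, which is (B1). Condition (B2) follows from (DC), since $N_{k+1}$ is polynomial in $1/\varepsilon_k$.

A segment of length $n\ge N_{k+1}/2$ has at most $(2N_k+1)(n/(10N_k)+2)\le n/2$ points in $T_k$. At its other points, $z_{k+1}$ has margin at least $\varepsilon_k$. If the segment avoids $B_{k+1}$, Lemma 1(a) shows that it is $D$-contracting with
$$D=C\varepsilon_{k+1}^{-1}\exp\!\big(-1/(8\varepsilon_k)\big)<\exp\!\big(-10(\log\varepsilon_k)^4\big)=\varepsilon_{k+2}^{10}.$$
This is (B3).

*Step 2: the next critical region.* Suppose levels $0,\dots,k$ have been constructed, with $k\ge1$. Let $\theta\in B_k$, and iterate the constant function $1$ forward from time $-N_k$. We claim, for $l=k,k-1,\dots,0$, that at time $-N_l$ its value is at least $z_l(\theta_{-N_l})$ and its first two derivatives in $\theta$ are bounded by $\varepsilon_{l+1}^{-4}$.

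This is trivial for $l=k$. Assume it for some $l\ge1$. The segment from time $-N_l$ to time $-N_{l-1}$ has length at least $N_l/2$. It avoids $B_l$, because $\theta\in B_l$. So the value at time $-N_{l-1}$ is at least $z_l(\theta_{-N_{l-1}})$, which equals $z_{l-1}(\theta_{-N_{l-1}})$ by Lemma 3(a). By Lemma 1(b) and (B3), the derivatives are bounded by
$$C\varepsilon_l^{-3}+C\varepsilon_l^{-2}\varepsilon_{l+1}^{-8}\varepsilon_{l+1}^{10}\le\varepsilon_l^{-4}.$$
This proves the claim.

The same argument applies to the backward iterates of $0$ from time $N_k+1$, observed at the times $N_l+1$. Thus $G_k$ has the form in (R2), and its Hessian is at least $\varepsilon_0\,\mathrm{Id}$ on $B_k$.

Let $p_k$ minimise $G_k$ on the convex set $B_k$. Since $G_k\ge0$, strong convexity gives (2). Put $B_{k+1}=\{\theta\in B_k:|\theta-p_k|\le\varepsilon_{k+1}^{1/3}\}$. By (2), the hypothesis of Step 1 holds. ∎

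## 4. Geometry of the attractor

We give the arguments for $\phi^+$. Those for $\phi^-$ are their time reversals, using the convex inverse maps; Lemmas 1 and 3 and the barrier conditions are symmetric in time. Put
$$D_n(\theta)=(f^n_{\theta_{-n}})'(\phi^+(\theta_{-n})),\qquad W(\theta)=\sum_{n\ge0}D_n(\theta).$$

**Lemma 5.** *If $W(\theta)<\infty$, then $\phi^+(\xi)\le\phi^+(\theta)+CW(\theta)|\xi-\theta|$ for all $\xi$.*

*Proof.* Let $\Delta_j=\phi^+(\xi_j)-\phi^+(\theta_j)$. Concavity gives $\Delta_{j+1}\le f'_{\theta_j}(\phi^+(\theta_j))\Delta_j+C|\xi-\theta|$. Iterate from time $-n$ to time $0$, and use $\Delta_{-n}\le1$ and $D_n(\theta)\to0$. ∎

In particular, $\phi^+$ is Lipschitz on each set $\{W\le K\}$.

**Proof of property 2 on all of $\mathcal N_\omega$.** The Lyapunov exponent is negative, so $W<\infty$ almost everywhere by Birkhoff's theorem. Thus $\mu^+$ is carried by countably many Lipschitz graphs, and is $d$-rectifiable.

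Write $V(p,r)$ for the ball of radius $r$ about $p$. If $p\in\Phi^+$ lies over a density point of $\{W\le K\}$ belonging to that set, then $\mu^+(V(p,r))$ is comparable to $r^d$ as $r\to0$. So the pointwise dimension is $d$ almost everywhere.

A covering argument gives $\mu^+\{p:\mu^+(V(p,r))\le r^t\}\le Cr^{t-d-1}$. Hence $\log\mu^+(V(p,r))/\log r$ is uniformly integrable, and the information dimension is also $d$. ∎

For the rest of this section, let $f$ be the critical map of a family in $\mathcal S_\omega$, and assume that $f$ is regular. Let $\{\theta_*\}=\bigcap_kB_k$, and define the increasing sets
$$Y_k=\{\theta:\ \theta_{-j}\notin B_l\text{ for all }l\ge k\text{ and }1\le j\le2N_l\}.$$
For $k\ge1$, the complement of $Y_k$ is the union over $l\ge k$ of $2N_l$ sets of diameter at most $2\varepsilon_l^{1/3}$. Since $\sum_lN_l\varepsilon_l^s<\infty$ for every $s>0$, the set $E=\mathbb T^d\setminus\bigcup_kY_k$ has Hausdorff dimension $0$.

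**Lemma 6.** *If $\theta\in Y_k$, then $\phi^+(\theta_{-j})\ge z_k(\theta_{-j})$ for $0\le j\le N_k$, and $W(\theta)\le C/\varepsilon_k$.*

*Proof.* Put $\xi=\theta_{-N_k}$. For each $l\ge k$, the points $\xi_{-1},\dots,\xi_{-N_l}$ avoid $B_l$. So $z_{l+1}(\xi)\ge z_l(\xi)$ by Lemma 3(a), and $\phi^+_{N_l}(\xi)\ge z_l(\xi)\ge z_k(\xi)$ by (S1). Letting $l\to\infty$ and iterating forward proves the first assertion.

That assertion then holds at every level $l\ge k$, since $Y_k\subset Y_l$. Lemma 1(a) and (B3) give
$$\sum_{n\le N_k}D_n(\theta)\le\frac C{\varepsilon_k},\qquad \sum_{n=N_l}^{N_{l+1}}D_n(\theta)\le D_{N_l}(\theta)\frac C{\varepsilon_{l+1}}\le C\varepsilon_{l+1}^9 .$$
Summing over $l\ge k$ finishes the proof. ∎

For almost every $\theta$ and all large $k$, Lemma 6 and (B1) give $\phi^+(\theta)\ge z_k(\theta)+\varepsilon_k$. The time-reversed lemma gives $\phi^-(\theta)\le z_k(\theta)$. Hence **$f$ is non-smooth**.

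Outside $E\times[0,1]$, which has Hausdorff dimension at most $1$, the set $\Phi^+$ is a countable union of Lipschitz graphs. It projects onto $\mathbb T^d$. Hence **$\dim_H\Phi^+=d$**.

The next lemma holds at every point, including those of $E$.

**Lemma 7.** *For every $\theta$ there is a sequence of radii $r\to0$ along which, for every $\alpha>0$, the proportion of $V(\theta,r)$ where $|\phi^+-\phi^+(\theta)|>\alpha$ tends to $0$.*

*Proof.* The property passes from $\theta$ to $\theta+\omega$, by invariance and continuity of $f$. So we may assume $\theta\notin\{\theta_*+j\omega:j\ge1\}$.

Put $A=2\eta+1$. We claim that for infinitely many $k$,
$$|\theta_{-j}-\theta_*|\ge\varepsilon_k^A\qquad(1\le j\le2N_k).\tag{3}$$
Otherwise, for every large $k$ some $j_k$ violates (3). Then $|(j_{k+1}-j_k)\omega|<2\varepsilon_k^A$ and $|j_{k+1}-j_k|\le3\varepsilon_k^{-2}$. By (DC), $j_k$ is eventually equal to a constant $j$. This gives $\theta=\theta_*+j\omega$, a contradiction.

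Take a large $k$ satisfying (3), and put $r=\varepsilon_k^{2A+4}$. Let
$$Z=\{\vartheta:\vartheta_{-i}\in Y_{k+1}\text{ for }0\le i\le2N_k\}.$$
The complement of $Z$ has measure at most $\varepsilon_{k+1}^{1/4}=o(r^d)$. We show that
$$W(\vartheta)\le\varepsilon_k^{-2A-3}\qquad(\vartheta\in Z\cap V(\theta,r)).\tag{4}$$

If $\vartheta\in Y_k$, this follows from Lemma 6. Otherwise $\xi=\vartheta_{-i}\in B_k$ for some $1\le i\le2N_k$. We have $\xi\in Y_{k+1}$, and hence $\xi\in Y_k$ by (B2). Lemma 6 gives $W(\xi)\le C/\varepsilon_k$ and $\phi^+(\xi)\ge z_{k+1}(\xi)$.

Both $p_k$ and $\theta_*$ lie in $B_{k+1}$, so (3) gives $|\xi-p_k|\ge\varepsilon_k^A/2$. By (2), $G_k(\xi)\ge\varepsilon_0\varepsilon_k^{2A}/8\ge\varepsilon_{k+1}^{3/4}$. The points $\xi_j$ with $N_k<j<i$ lie outside $T_k$. Thus, by Lemma 3, $z_{k+1}$ has margin at least $c\varepsilon_0\varepsilon_k^{2A+1}$ at each of $\xi_0,\dots,\xi_{i-1}$. Lemma 1(a) now gives
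$$W(\vartheta)=\sum_{n<i}D_n(\vartheta)+D_i(\vartheta)W(\xi)\le C\varepsilon_0^{-1}\varepsilon_k^{-2A-2}.$$
This proves (4) for large $k$.

By Lemma 5 and (4), $\phi^+(\vartheta)\ge\phi^+(\theta)-C\varepsilon_k$ on $Z\cap V(\theta,r)$. Upper semicontinuity supplies the opposite bound. ∎

**Proof of property 3.** Let $M\subset\Lambda$ be a minimal set. Its lower boundary $\psi$ is a lower semicontinuous invariant graph.

Suppose $\psi=\phi^+$ almost everywhere. Then the compact invariant region between $\psi$ and $\phi^+$ has $\mu^+$ as its only invariant measure. Birkhoff averages of $\log f'$ converge uniformly there, so $(f^n)'\le1/2$ on this region for some $n$. It follows that $\sup(\phi^+-\psi)\le\frac12\sup(\phi^+-\psi)$. So $\phi^+=\psi$ is continuous, a contradiction.

Thus $\psi=\phi^-$ almost everywhere. Likewise the upper boundary of $M$ equals $\phi^+$ almost everywhere. Lemma 7 and its time reversal give $\Phi^\pm\subset\operatorname{supp}\mu^\pm\subset M$. Therefore $M=\overline{\Phi^+}=\overline{\Phi^-}$.

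Suppose that $(\theta,x)\in\Lambda\setminus M$. There are $\alpha>0$ and an open ball $V$ about $\theta$ on which $|\phi^+-x|>\alpha$. The set $O=\{\xi\in V:\phi^+(\xi)<x\}$ is open and does not contain $\theta$. It is non-empty, because $(\theta,\phi^-(\theta))\in\overline{\Phi^+}$ and $\phi^-(\theta)\le x$.

Since $V$ is connected, $O$ has a boundary point in $V$. Take a point of $O$ close to it, and the largest open ball in $O$ centred there. This ball has a boundary point $\xi\in V\setminus O$. Then $\phi^+(\xi)>x+\alpha$, whereas $\phi^+<x-\alpha$ on asymptotically at least half of each small ball about $\xi$. This contradicts Lemma 7. Hence $M=\Lambda$. ∎

**Proof of property 4.** Let $\psi$ be an invariant graph equal to $\phi^+$ almost everywhere. Invariance gives $\psi\le\phi^+$. If $\psi$ is upper semicontinuous, Lemma 7 gives $\psi\ge\phi^+$. If $\psi$ were lower semicontinuous, its closed epigraph would contain $\operatorname{supp}\mu^+=\Lambda$. This contradicts $g>0$ almost everywhere. ∎

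**Box and packing dimension.** The set $\overline{\Phi^+}=\Lambda$ has volume $\int g>0$, so $\dim_B\Phi^+=d+1$.

By minimality, finitely many iterates of any non-empty relatively open subset of $\Lambda$ cover $\Lambda$. So every such subset has positive volume. The set $\Phi^+$ is a dense $G_\delta$ in $\Lambda$, since the sets $\{(\theta,x)\in\Lambda:x\le\phi^+(\theta)-1/n\}$ are closed. By Baire's theorem, every countable closed cover of $\Phi^+$ has a member of positive volume. Hence the packing dimension is $d+1$. ∎

## 5. Density

**Proposition 8.** *Let $f\in\mathcal F$ be critical, with $f_\theta(0)<0$ and $f_\theta(1)<1$ for all $\theta$. Let $\nu=2$, or let $f$ be $C^\infty$ and $\nu\ge2$ arbitrary. Assume one of the following:*

*(a) $\nu\eta<1$;*

*(b) (LDC) holds and $f$ is non-smooth;*

*(c) (LDC) fails.*

*Then $f$ is a $C^\nu$-limit of regular critical $C^\infty$ maps.*

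We first raise $f$ slightly, and then restore criticality by subtracting a single bump. In this section constants may depend on $f$ and $\nu$. One value of $L$ serves for all the small perturbations that occur.

### Step 1: raising the map

For a sequence $\delta\to0$ we construct critical maps $\bar f$, smooth maps $\tilde f\in\mathcal F$ and even integers $N\le\delta^{-2}$. Both $\bar f$ and $\tilde f$ will tend to $f$ in $C^\nu$. Writing $\tilde g=\tilde\phi^+-\tilde\phi^-$ and $\sigma=\inf\tilde g$, we will have
$$\bar f+2\delta\le\tilde f\le\bar f+4\delta,\qquad\|\tilde f\|_{C^3}\le C/\delta,\tag{5}$$
$$\sum_{j<N/2}\tilde g(\theta_j)\ge|\log\delta|^3\ \text{ for all }\theta,\qquad\sigma N^{\nu\eta}\to0.\tag{6}$$

Condition (5) implies
$$2\delta\le\sigma\le C\delta^{1/2}.\tag{7}$$
The lower bound follows from (S2). For the upper bound, the midpoint of $\tilde\phi^\pm$ has $\bar f$-margin at least $\sigma^2/(8L)-4\delta$. This number cannot be positive, because $\bar f$ is critical.

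Choose a smooth $f^\sharp$ with $|f^\sharp-f|\le\delta$, $\|f^\sharp\|_{C^3}\le C/\delta$ and $f^\sharp\to f$ in $C^\nu$. If $f$ is smooth, take $f^\sharp=f$. Otherwise mollify a $C^2$ extension of $f$ at scale $c\delta$.

*Case (a).* Take $\bar f=f$, $\tilde f=f^\sharp+3\delta$ and $N=2\lceil\sigma^{-1}|\log\delta|^3\rceil$. Then (6) follows from (7) and $\nu\eta<1$.

In the other two cases, fix $0<a<\min(1,1/(2\nu\eta))$ and take $N=2\lceil\delta^{-a}\rceil$. By (7), $\sigma N^{\nu\eta}\to0$. To bound the sum in (6) we use the following claim.

**Claim.** *Assume (5). Let $z_{-n},\dots,z_{n+1}$ be a subsolution of $\bar f$ over the points $\theta_j$. Suppose that $\sum_{j=-n}^{-1}m_j$ and $\sum_{j=1}^nm_j$ are both at least $4|\log\delta|$. Then $\tilde g(\theta_1)\ge m_0$.*

*Proof.* Put $t_0=t_1=1$. Define $t_j=t_{j+1}/(1+m_j)$ for $-n\le j<0$, and $t_{j+1}=(1-m_j)t_j$ for $1\le j\le n$. Then $t_{-n},t_{n+1}\le\delta^2$.

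Let $(u_j)$ be a full orbit of $\bar f$ over $(\theta_j)$. Put $w_j=(1-t_j)u_j+t_jz_j$ for $-n\le j\le n+1$, and $w_j=u_j$ otherwise. For $|j|\le n$, concavity shows that the $\tilde f$-margin of $w$ is at least
$$t_jm_j+2\delta-|t_{j+1}-t_j|\ge0.$$
At $j=0$ it is at least $m_0$. At all other times it is at least $2\delta-L\delta^2\ge0$. Now apply (S2). ∎

*Case (b).* Take $\bar f=f$ and $\tilde f=f^\sharp+3\delta$. The function $\log g(\theta+\omega)-\log g(\theta)$ is bounded on the invariant full-measure set $\{g>0\}$. Birkhoff's theorem and recurrence therefore give $\log g(\xi_j)=o(|j|)$ for almost every $\xi$. Fix such a $\xi$ for which the forward and backward averages of $g(\xi_j)^2$ also converge to $\int g^2>0$.

With $K$ a large constant, put
$$n=\lceil K|\log\delta|\rceil,\qquad \rho=\min_{|j|\le n}g(\xi_j)^2/(16L^2)=\delta^{o(1)}.$$
Let $z_j$ be the midpoint of $\phi^\pm(\xi_j)$. If $|\theta-\xi|\le\rho$, then this sequence, placed over $(\theta_j)$, has margins at least $g(\xi_j)^2/(16L)$ for $|j|\le n$. The Claim gives $\tilde g\ge g(\xi)^2/(16L)$ on $V(\xi+\omega,\rho)$.

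Under (LDC), every orbit segment of length $C\rho^{-C}$ meets this ball. Indeed, let $u$ be a rescaled smooth bump of integral $1$ supported in the ball. For every $q$,
$$\Big|\sum_{j<q}u(\theta_j)-q\Big|\le\sum_{k\ne0}\frac{|\hat u(k)|}{\operatorname{dist}(k\cdot\omega,\mathbb Z)}\le C\rho^{-C}.$$
So the sum in (6) is at least $\delta^{-a+o(1)}$, as required.

*Case (c).* Choose a sequence of $k\in\mathbb Z^d$ along which $\ell=1/\operatorname{dist}(k\cdot\omega,\mathbb Z)$ grows faster than every power of $|k|$. Put
$$t=\ell^{-1/2},\qquad\delta=\ell^{-3/a},\qquad u(\theta)=\cos(2\pi k\cdot\theta).$$
Then $tu\to0$ in $C^\infty$.

For each sign, $\Lambda(f\pm tu+b)$ is non-empty at $b=t$. It is empty at $b=-2t$, because $f$ is critical. By (S4), $f\pm tu+b_\pm$ is critical for some $b_\pm\in[-2t,t]$.

By concavity, the average of the upper graphs of these two maps has $f$-margin at least $-(b_++b_-)/2$. Hence $b_++b_-\ge0$. Choose a sign with $b_\pm\ge0$, and put
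$$\bar f=f\pm tu+b_\pm,\qquad\tilde f=f^\sharp\pm tu+b_\pm+3\delta.$$

The upper graph of $f$ has $\bar f$-margin at least $t/2$ wherever $\pm u\ge1/2$. The phase $k\cdot\theta_j$ moves in steps of size $1/\ell$. So every segment of length $\lceil2\ell\rceil$ contains at least $\ell/4$ consecutive such points. Since $t\ell\gg|\log\delta|$, the Claim gives $\tilde g\ge t/2$ at some point of each such segment. As $N/2\ge\ell^3$, the sum in (6) is at least $c\ell^{3/2}$, as required.

### Step 2: subtracting a bump

Put $\varepsilon_0=\delta^3$, and let $z_0$ be the midpoint of $\tilde\phi^\pm$. Its $\tilde f$-margin is at least $\delta^2/(2L)>\varepsilon_0$. By Lemma 2 and (6), every segment of length at least $N/2$ is $D$-contracting for $\tilde f$, where
$$D=6\delta^{-1}\exp(-c|\log\delta|^3)<\varepsilon_1^{10}.$$

Let $\tilde G$ be the gap function (1) of $\tilde f$. It satisfies $0\le\tilde G(\theta)-\tilde g(\theta+\omega)\le(L+1)D$. Let $p$ be a global minimum point of $\tilde G$. Then $s_0=\tilde G(p)$ lies in $[\sigma,2\sigma]$.

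Let $B_0$ be the closed ball about $p$ of radius $r=cN^{-\eta}$, with $c$ small enough that (DC) gives (B2). Fix a smooth function $\chi_0$ supported in the open unit ball, with $0\le\chi_0(v)\le1-|v|^2$ there and $\chi_0(v)=1-|v|^2$ near $0$. Put
$$\chi(\theta)=\chi_0((\theta-p)/r),\qquad f^{[s]}=\tilde f-s\chi\quad(s\ge0).$$

For $s\le s_0$ we have $\|s\chi\|_{C^\nu}\le C\sigma N^{\nu\eta}\to0$. The map is changed only over the interior of $B_0$. Hence $(z_0,B_0,N)$ is a barrier of level $0$ for $f^{[s]}$, with gap function $G_0=\tilde G-s\chi$ on $B_0$.

For $s=2\delta$ we have $f^{[s]}\ge\bar f$, so $\Lambda(f^{[s]})\ne\emptyset$. For $s>s_0$ we have $G_0(p)<0$, so $\Lambda(f^{[s]})=\emptyset$. By (S4), $f^{[s]}$ is critical for some $s\in[2\delta,s_0]$. We check that this map is regular, with $B_1$ centred at $p$.

On $B_0\setminus B_1$,
$$G_0\ge s_0(1-\chi)\ge2\delta\varepsilon_1^{2/3}>\varepsilon_1^{3/4}.$$
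This is (R1).

The Hessian in (R2) is the sum of three terms.

* The Hessian of $-s\chi$ on $B_1$ equals $2sr^{-2}\,\mathrm{Id}\ge4\delta\,\mathrm{Id}$.
* The Hessian of $\tilde G$ is non-negative at $p$. By Lemma 1(c) and (5), $\|\tilde G\|_{C^3}\le\delta^{-C}$. So on $B_1$ this Hessian is at least $-\delta^{-C}\varepsilon_1^{1/3}\,\mathrm{Id}$.
* The third term is the change caused by replacing the constants $1$ and $0$ by $\psi^+$ and $\psi^-$. Let $F(\theta,x)=\tilde f^{N+1}_{\theta-N\omega}(x)$. The change due to $\psi^+$ is $\partial_\theta^2F(\theta,\psi^+(\theta))-\partial_\theta^2F(\theta,1)$, plus terms containing an $x$-derivative of $F$ and at most two factors that are derivatives of $\psi^+$. By Lemma 1(c) and the mean value theorem, its norm is at most $\delta^{-C}D\varepsilon_1^{-8}\le\delta^{-C}\varepsilon_1^2$. The same holds for $\psi^-$.

For small $\delta$ the sum is at least $\delta\,\mathrm{Id}$. This proves (R2) and Proposition 8. ∎

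### Proof of Theorems A and B

Let $\mathcal U_\omega$ be the set of families in $\mathcal S_\omega$ for which $f_{\beta,\theta}(0)<0$ and $f_{\beta,\theta}(1)<1$ everywhere and $f_{\beta_c}$ is regular. By §4, $\mathcal U_\omega\subset\mathcal N_\omega$ and all the stated geometric properties hold on it.

*Openness.* A map has two continuous invariant graphs if and only if it has a strict subsolution. Indeed, two such graphs are disjoint by minimality of the rotation, so (S3) applies. Conversely, given a strict subsolution, $\phi_n^\pm$ converge uniformly by Lemma 1(a), and $\inf g>0$ by (S2).

By (S4), the families in $\mathcal S_\omega$ with strict boundary inequalities therefore form an open set. Applying (S4) at parameters on either side of $\beta_c$ shows that $\beta_c$ depends continuously on the family. So $f_{\beta_c}$ varies continuously in $C^2$. Since regularity is open, so is $\mathcal U_\omega$.

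*Density.* We first make the boundary inequalities strict. For Theorem B, subtract a small constant from the family.

For Theorem A we must also keep the critical map non-smooth. For such a map, $\Lambda\subset\mathbb T^d\times(0,1)$. Indeed, if $\phi^+(\theta)=1$, then $\phi^+=1$ along the dense backward orbit of $\theta$. Semicontinuity then gives $\phi^+\equiv1$, which is impossible. The same reasoning applies to $\phi^-$.

Now subtract from the family a small smooth function $b(x)\ge0$ that is positive at $0$ and $1$ and vanishes on $\Lambda$. By (S2), $\Lambda(f_{\beta_c})$ is unchanged.

Under the hypotheses of either theorem, Proposition 8 now gives a regular critical map $f^*$ arbitrarily $C^\nu$-close to $f_{\beta_c}$. The family $f_\beta+f^*-f_{\beta_c}$ belongs to $\mathcal S_\omega$, and $f^*$ is its unique critical member. So it belongs to $\mathcal U_\omega$. Cases (b) and (c) allow every $\nu$, which gives the $C^\infty$ statement of Theorem A. ∎

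## 6. Proof of Theorem C

Fix a smooth function $h$ on $[0,1]$ with $h'>0$, $h''<0$, $h(0)<0$, $h(1)<1$ and $\kappa=h(\frac12)-\frac12>0$. All maps below have the form $h(x)-P(\theta)$ with $P\ge0$. In Lemma 1(a),(c) and Lemma 3, $L$ is used only to bound $x$-derivatives. We may therefore take the $L$ belonging to $h$. Constants may now depend on $h$.

The aim is to keep a long fibre of $\Lambda$ over $0$, while making all nearby fibres short and low.

**Scales.** Start with a large integer $n_0$. Given $n_k$, put
$$\rho_k=n_k^{-3\eta-1},\qquad N_k=n_k^2,\qquad\gamma_k=L^{-2n_k}.$$
By (DC), a closed ball of radius $2\rho_k$ is disjoint from its translates by $j\omega$ for $1\le j\le n_k^3$.

By the pigeonhole principle, there is $1\le q\le C\rho_k^{-d}$ with $|q\omega|\le\rho_k/2$. Put $n_{k+1}=n_k+q$. Then $n_k^3<n_{k+1}\le n_k^C$, and $|q\omega|\ge3\rho_{k+1}$ by (DC). Hence the annuli
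$$A_k=\{\rho_{k+1}\le|\theta+n_k\omega|\le\rho_k\},\qquad B_k=\{\rho_{k+1}/2\le|\theta+n_k\omega|\le2\rho_k\}$$
satisfy $B_{k+1}\subset A_k$. Choose smooth functions $0\le\chi_k\le1$, supported in $B_k$ and equal to $1$ on $A_k$, with $\|\chi_k\|_{C^\nu}\le C_\nu\rho_{k+1}^{-\nu}$.

The tower $T_k=\bigcup_{|j|\le N_k}(B_k+j\omega)$ has measure at most $3/n_k$. For $l<k$, a segment of length $N_k$ has a proportion at most $C/n_l$ of its points in $T_l$. So at least half of its points lie outside $\bigcup_{l<k}T_l$.

**Induction.** Put $e_0=\kappa$ and $e_{k+1}=e_k\gamma_k/(4L)$. Then $e_{k+1}\ge e^{-Cn_k}$ and $\gamma_k\le e_k$.

We construct smooth maps $f^{(k)}$ and functions $z_k$, starting from $f^{(0)}=h$ and $z_0\equiv\frac12$. The $f^{(k)}$-margin of $z_k$ will be at least $e_k$ everywhere, and equal to $\kappa$ outside $\bigcup_{l<k}T_l$.

Given these objects, Lemma 1(a) shows that segments of length $N_k$ are $\Delta_k$-contracting, where $\Delta_k=e^{-cn_k^2}\le\gamma_k/(12L)$. Let $G_k\ge e_k$ be the gap function of $f^{(k)}$ with $N=N_k$. Put
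$$P_k=\chi_k\,(G_k-\gamma_k)\ge0,\qquad f^{(k+1)}=f^{(k)}-P_k .$$
On $B_k$, the gap function of $f^{(k+1)}$ with $N=N_k$ is $G_k-P_k\ge\gamma_k$. It equals $\gamma_k$ on $A_k$. Lemma 3, applied to $f^{(k+1)}$ and $(z_k,B_k,N_k)$ with $\gamma=\gamma_k$, gives $z_{k+1}$.

**Smoothness of the limit.** Let $\theta\in A_k$. The two orbits defining $G_{k+1}(\theta)$ lie above and below $z_{k+1}$ respectively. At times $-N_k$ and $N_k+1$ we have $z_{k+1}=z_k$. Contraction over the remaining $N_k$ steps gives
$$|G_{k+1}-\gamma_k|\le(L+1)\Delta_k\quad\text{on }A_k.$$
So $R_k=\chi_{k+1}(G_{k+1}-\gamma_k)$ satisfies $\|R_k\|_{C^0}\le Ce^{-cn_k^2}$.

Fix $\nu$, and let $K_k=\max(L,\|f^{(k)}\|_{C^{2\nu}})$. Lemma 1(c) gives $\log K_{k+1}\le C_\nu(\log K_k+n_k)$. Since $n_{k-1}/n_k\to0$, it follows that $\log K_{k+1}=O_\nu(n_k)$. Another application of Lemma 1(c) gives $\|R_k\|_{C^{2\nu}}\le e^{C_\nu n_k}$.

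The interpolation inequality $\|R\|_{C^\nu}^2\le C_\nu\|R\|_{C^0}\|R\|_{C^{2\nu}}$ now shows that $\sum_k\|R_k\|_{C^\nu}<\infty$. Moreover,
$$P_{k+1}=R_k+(\gamma_k-\gamma_{k+1})\chi_{k+1},$$
and the last term has $C^\nu$-norm at most $n_k^{C_\nu}L^{-2n_k}$. Hence $f=h-\sum_kP_k$ is a $C^\infty$ element of $\mathcal F$.

**Long fibres.** If $\theta$ lies in no tower, then $f_\theta=h$ and $z_k(\theta)=\frac12$ for all $k$. By (S2), $(\theta,\frac12)$ belongs to every $\Lambda(f^{(k)})$. Passing to the limit, it belongs to $\Lambda(f)$.

So if both $\theta$ and $\theta-\omega$ lie in no tower, the fibre of $\Lambda(f)$ over $\theta$ contains $[\frac12,\frac12+\kappa]$. This happens on a set of positive measure. By invariance and ergodicity, $g>0$ almost everywhere.

It also happens at $\theta=0$. Indeed, the centre $-n_k\omega$ is not in $B_k$, and its orbit does not enter $B_k$ within $n_k^3$ steps in either direction.

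**Short fibres.** Let $\rho_{k+1}\le|\theta|\le\rho_k$, so that $\xi=\theta-n_k\omega\in A_k$. Let $y_1,\dots,y_{N_k+1}=0$ be the $f^{(k+1)}$-orbit over $\xi_1,\dots,\xi_{N_k+1}$. The fibre of $\Lambda(f^{(k+1)})$ over $\xi_1$ lies in $[y_1,y_1+\gamma_k]$. Iterating, and using $\Lambda(f)\subset\Lambda(f^{(k+1)})$, we obtain
$$g(\theta)\le L^{-n_k},\qquad\phi^+(\theta)\le y_{n_k}+L^{-n_k}\le z_{k+1}(\theta)+L^{-n_k}.$$

For $l\le k$, the point $\theta-n_l\omega$ lies within $\rho_l$ of the centre of $B_l$. So the only floor of $T_l$ that can contain $\theta$ is $B_l+n_l\omega$. By Lemma 3(a), $z_{l+1}(\theta)\le z_l(\theta)$, and hence $z_{k+1}(\theta)\le\frac12$.

Thus $f$ is critical and non-smooth, and
$$\limsup_{\theta\to0,\ \theta\ne0}\phi^+(\theta)\le\tfrac12<\tfrac12+\kappa\le\phi^+(0).$$

The point $(0,\frac12+\frac\kappa2)$ lies in $\Lambda\setminus\overline{\Phi^+}$, so property 3 fails. The upper boundary of $\operatorname{supp}\mu^+$ is an upper semicontinuous invariant graph. It equals $\phi^+$ almost everywhere but is at most $\frac12$ at $0$, so property 4 fails.

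Finally, for small $t>0$ the family $f_\beta=f+t(\frac12-\beta)$ belongs to $\mathcal N_\omega$, with $\beta_c=\frac12$. ∎

One may take $h$ affinely conjugate to $x\mapsto3-1/x$ on $[\frac14,4]$. The example is then the projective action of a Schrödinger cocycle with a $C^\infty$ potential.
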